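\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{MULTIPLE PHASE SLIPS AND THE SPLITTING OF ALL SUPERCURRENT DOUBLETS IN 1D RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reversal of a supercurrent (SC) in a 1D ring takes several phase slips, which
are correlated by the sound waves they emit. We sum over all these virtual
phonons and find the exact leading-order amplitude of an $n$-fold phase slip
for any $n$, any non-resonant Luttinger parameter $K$, and arbitrary initial
and final phonon states. This is done for a ring with one impurity, a ring
with two opposite impurities, and a commensurate ring.

The results fix the splitting of every SC doublet in terms of the lowest one.
They also show that an $n$-fold slip can change the phonon energy only by a
multiple of $n$ quanta, that the splittings of a commensurate ring vanish at
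special values of $K$, and that the Aharonov--Casher zero of a ring with two
impurities breaks up into $n$ zeros separated by the charge $1/K$.

For a disordered ring we obtain the splitting of the first SC level in any
given sample, together with its probability distribution. For hard-core bosons
at half filling we give all SC splittings without adjustable parameters, and
check them for every winding number by a separate microscopic calculation at
weak interaction.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

A superfluid closed into a ring has current-carrying states labeled by the
winding number $I$ of its phase. In one dimension this number is conserved
only approximately. An impurity, a random potential, or a commensurate lattice
produces phase slips, and the degenerate states $I$ and $-I$ turn into a
doublet with a small splitting $\Delta_I$. This splitting is the frequency at
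which an isolated ring reverses its current, and it measures how well a finite
system sustains superflow.

Only the lowest doublet is split by a single slip. All the others need several
slips, and these cannot be treated as independent. Each slip shakes the phonon
field, and in a ring the emitted sound never leaves. It comes back to take
part in the subsequent slips, so that the amplitude is a coherent sum over all
phonon states between every two of them.

The problem was posed by Kashurnikov, Podlivaev, Prokof'ev, and Svistunov
\cite{KPPS}. They found how the lowest, Aharonov--Bohm, splitting
$\Delta_{AB}$ scales with the ring length $L$, and estimated the higher
splittings with the virtual phonons left out. They included the phonons in one
case, that of two slips at a single impurity, where the estimate gets
multiplied by
\begin{equation}
R=\frac{\pi/K}{\sin(\pi/K)}\,\frac{\Gamma(1+2/K)}{\Gamma^2(1+1/K)}\;.
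\label{old}
\end{equation}
(We keep their convention: $K\to0$ for weakly interacting bosons and $K=1$ for
free fermions.) They also pointed out two obstacles. The imaginary-time
integrals over the positions of several instantons diverge, and in a
disordered ring even $R$ is undetermined, since it involves infinitely many
random matrix elements.

Much has been learned since about the amplitude of a single slip in wires and
Josephson chains \cite{HG,MLG,RPH}, its fluctuations from sample to sample
\cite{MS,SB}, and its effect on plasmons \cite{SGG}. For the XXZ chain the
corresponding coupling constant is known exactly \cite{Luk}. Coherent slips
are also being actively studied in atomic rings \cite{PO}. To our knowledge,
however, Eq.~(\ref{old}) has not been extended to more slips, to a lattice, or
to disorder.

Here we make these extensions. The key step is to work in real time. Since the
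phonon spectrum is equidistant, all time integrals can be restricted to one
round trip of sound, and nothing diverges. The memory of earlier round trips
reduces to a phase, which counts how many times one slip has been passed by
the sound front of another. The sum of these phases can be done exactly.

In section \ref{sec:2} we define the amplitudes, state the accuracy of the
treatment, and derive the real-time representation. In section \ref{sec:3} we
evaluate it for impurities and for a commensurate ring. Section \ref{sec:4}
contains the consequences for the spectrum, the disordered case, and the
comparison with a lattice model. Experimental signatures are discussed in
section \ref{sec:5}.

\section{Real-time approach}
\label{sec:2}

We measure energy in units of $\omega_0=2\pi c/L$, where $c$ is the sound
velocity, and use the angle $x\in[0,2\pi)$ as the coordinate. An elementary
slip changes $I$ by $p$. Here $p$ is the denominator of the filling factor for
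a commensurate ring, and $p=1$ for impurities or disorder. With $\varphi$ the
flux in units of the flux quantum, let
\begin{equation}
g=p^2/K\;,\qquad J=(I-\varphi)/p\;,\qquad q=e^{i\pi g}\;.
\end{equation}
The effective Hamiltonian of the ring \cite{Hald,KPPS} is
$H=H_0+W+W^\dagger$, where
\begin{equation}
H_0=gJ^2+\hat M\;,\qquad \hat M=\sum_{k\ne0}|k|\,b_k^\dagger b_k\;,\qquad
W=U\int_0^{2\pi}\frac{dx}{2\pi}\,w(x)\,O(x)\;,
\label{H}
\end{equation}
\begin{equation}
O(x)=e^{B^\dagger(x)}e^{-B(x)}\;,\qquad
B^\dagger(x)=\sum_{k\ne0}\sqrt{g/|k|}\;e^{-\epsilon|k|/2}\,e^{ikx}\,b_k^\dagger\;.
\label{O}
\end{equation}
The phonon momenta $k$ are integers, $U$ raises $J$ by one, and
$\epsilon\propto1/L$ is the cutoff. For a single impurity
$w(x)=2\pi w\,\delta(x)$, for a commensurate ring $w(x)=w$, and for disorder
$w(x)$ is a complex white noise. The vertex scales as $L^{a-g}$ with $a=1$,
$2$, and $3/2$, respectively \cite{KPPS}, so it is small in a long superfluid
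ring.

Consider two degenerate states $|J,\alpha\rangle$ and $|J+n,\beta\rangle$ of
energy $E$, whose phonon parts have energies $M_\alpha$ and $M_\beta$. We
denote the energy passed to the phonons per slip by
\begin{equation}
s=(M_\beta-M_\alpha)/n=-g(2J+n)\;.
\label{s}
\end{equation}
The two states are first coupled in the $n$-th order, with the amplitude
\begin{equation}
T_{\beta\alpha}=\langle J+n,\beta|\,W\left[(E-H_0)^{-1}W\right]^{n-1}
|J,\alpha\rangle\;.
\label{T}
\end{equation}
After $l$ slips $E-H_0=M_\alpha+z_l-\hat M$, where $z_l=gJ^2-g(J+l)^2$. We
assume that no intermediate state is in resonance:
\begin{equation}
z_l=g\,l(n-l)+sl\notin\mathbb Z\;,\qquad l=1,\ldots,n-1\;.
\label{nonres}
\end{equation}
This holds for all irrational $g$, and at given $n$ and $s$ it excludes only a
discrete set of values of $K$.

An SC doublet corresponds to $J=-n/2$, with both phonon states being the
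vacuum. By (\ref{nonres}) no third state has the same energy. Time reversal
(the antiunitary map $J\to-J$, $b_k\to-b_{-k}$) makes the diagonal elements of
the effective $2\times2$ Hamiltonian equal in every order. Hence
\begin{equation}
\Delta_I/\omega_0=2|T_{00}|+O(w^{n+2})\;,\qquad I=np/2\;,
\label{Delta}
\end{equation}
where half-integer $I$ refers to half a flux quantum.

We shall calculate (\ref{T}) in the limit $\epsilon\to0$ without any
approximation. Its use as the large-$L$ asymptote for a microscopic ring rests
on the usual power counting for a Luttinger liquid, as in Ref.~\cite{KPPS}.
Extra pairs $WW^\dagger$ and the irrelevant operators omitted from (\ref{H})
renormalize $c$, $K$, and $w$, and otherwise give corrections that are smaller
by a power of $L$. In particular, a vertex that changes $J$ by $n$ at once has
dimension $n^2g$. It contributes $L^{a-n^2g}$, which is negligible against
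$w^n\propto L^{n(a-g)}$.

Since $\hat M$ has an integer spectrum, for any non-integer $z$
\begin{equation}
\frac1{z-\hat M}=\frac{-i}{1-e^{2\pi iz}}\int_0^{2\pi}d\tau\,
e^{i(z-\hat M)\tau}\;.
\label{res}
\end{equation}
We use this for each resolvent in (\ref{T}) and introduce the times of the
slips by $t_{l+1}-t_l=\tau_l$. We then pass to the operators
$O(x,t)=e^{i\hat Mt}O(x)e^{-i\hat Mt}$. The scalar phase that remains is
\begin{equation}
\sum_l(M_\alpha+z_l)\tau_l-M_\beta t_n+M_\alpha t_1
=-s\sum_it_i+g\sum_{i<j}(t_j-t_i)\;,
\label{phase}
\end{equation}
because $\sum_ll\tau_l=nt_n-\sum_it_i$ and
$\sum_ll(n-l)\tau_l=\sum_{i<j}(t_j-t_i)$.

Normal ordering of the vertices gives, for each pair separated by $x$ and
$t>0$, the factor
\begin{equation}
\left(1-e^{-\epsilon-i(t+x)}\right)^g\left(1-e^{-\epsilon-i(t-x)}\right)^g
\;\longrightarrow\;
\Big|2\sin\frac{x+t}2\Big|^g\,\Big|2\sin\frac{x-t}2\Big|^g\,e^{-igt}\,q^{\,d}\;.
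\label{contr}
\end{equation}
The powers are principal values. Since $\arg(1-e^{-iy})=(\pi-y)/2$ for
$0<y<2\pi$, the integer $d$ equals
$1+\lfloor(t+x)/2\pi\rfloor+\lfloor(t-x)/2\pi\rfloor$. This is the number of
multiples of $2\pi$ between $x-t$ and $x+t$. For $g>0$ the limit
$\epsilon\to0$ in (\ref{contr}) is uniform, so it may be taken under the
integrals. The factors $e^{-igt}$ cancel the last term of (\ref{phase}).

It is helpful to put the result in geometric terms. Let $\mathcal E$ be the
space of vectors $u=(u_1,\ldots,u_n)$ taken modulo a common shift. To
integrate over $\mathcal E$ we fix one coordinate and integrate over the
others. We call the hyperplanes $u_i-u_j\in2\pi\mathbb Z$ {\it walls}, and
write $d(u,v)$ for the number of walls that separate $u$ from $v$. The sum of
the integers $d$ over all pairs is then $d(x+t,x-t)$, where $x$ and $t$ now
denote vectors. We obtain
\begin{equation}
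T_{\beta\alpha}=\prod_{l=1}^{n-1}\frac{-i}{1-e^{2\pi isl}q^{2l(n-l)}}
\int\prod_{i=1}^n\frac{dx_i}{2\pi}w(x_i)
\int_0^{2\pi}\prod_{l=1}^{n-1}d\tau_l\;q^{\,d(x+t,x-t)}f(x,t)\;,
\label{compact}
\end{equation}
where
\begin{equation}
f(x,t)=|D(x+t)\,D(x-t)|^g\;e^{-is\sum_it_i}\,
\langle\beta|:\!\prod_iO(x_i,t_i)\!:|\alpha\rangle\;,\quad
D(u)=\prod_{i<j}2\sin\frac{u_j-u_i}2\;.
\label{f}
\end{equation}
The matrix element in (\ref{f}) is a trigonometric polynomial, so $f$ is
bounded. It is symmetric under permutations of the slips and, by (\ref{s}),
invariant under a common shift of the times. Thus (\ref{compact}) is a
convergent, cutoff-independent integral for any number of slips and any
profile $w(x)$. This removes the first of the two obstacles.

Let us now regard $q$ in (\ref{compact}) as an independent variable, keeping
$f$ fixed. The integral is a polynomial in $q$, so $T_{\beta\alpha}$ is a
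rational function, regular at the physical point by (\ref{nonres}). It is
therefore enough to find it for $|q|<1$, where the prefactors can be expanded
in geometric series. Increasing $\tau_l$ by $2\pi$ amounts to subtracting
$2\pi$ from $t_1,\ldots,t_l$. This multiplies $f$ by $e^{2\pi isl}$ and adds
$2l(n-l)$ to $d$. The series therefore just extend the $\tau_l$ integrals to
infinity. Symmetrizing over the order of the slips, we arrive at
\begin{equation}
T_{\beta\alpha}=\frac{(-i)^{n-1}}{n!}\int\prod_{i=1}^n\frac{dx_i}{2\pi}w(x_i)
\int_{\mathcal E}dt\;q^{\,d(x+t,x-t)}f(x,t)\;,
\label{unfold}
\end{equation}
which converges absolutely for $|q|<1$.

\section{Exact amplitudes}
\label{sec:3}

The walls cut $\mathcal E$ into congruent simplices, known as alcoves. One of
them is $\mathcal A=\{u_1<\ldots<u_n<u_1+2\pi\}$, and all the others are
obtained from it by reflections in the walls. We need two classical results.
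The first is Bott's formula for the affine symmetric group \cite{Bott}: for
any fixed alcove $\mathcal A_0$ and $|y|<1$, the sum over all alcoves
$\mathcal A'$ is
\begin{equation}
P_n(y)\equiv\sum_{\mathcal A'}y^{\,d(\mathcal A_0,\mathcal A')}
=\frac{1-y^n}{(1-y)^n}\;.
\label{Bott}
\end{equation}
The second is Dyson's circular integral (see \cite{FW}), which says that the
average of $|D|^{2\eta}$ over $n$ independent uniform angles is
\begin{equation}
Z_n(\eta)=\Gamma(1+n\eta)/\Gamma^n(1+\eta)\;,\qquad \eta>0\;.
\end{equation}
The cell $u_1=0$, $0<u_i<2\pi$ consists of $(n-1)!$ alcoves. Hence
\begin{equation}
\int_{\mathcal A}du\,|D(u)|^{2\eta}=\frac{(2\pi)^{n-1}}{(n-1)!}\,Z_n(\eta)\;.
\label{Dyson}
\end{equation}

Take one family of oscillators $a_k$ with energies $k=1,2,\ldots$, and two
states whose energies differ by $nr$. With $p_k=\sum_ie^{iku_i}$, define on
$\mathcal E$ the function
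\begin{equation}
\phi_{\eta,r}(u)=|D(u)|^{2\eta}e^{-ir\sum_iu_i}\,
\langle\beta|\,e^{\sum_k\sqrt{2\eta/k}\,p_ka_k^\dagger}\;
e^{-\sum_k\sqrt{2\eta/k}\,p_k^*a_k}\,|\alpha\rangle
\label{phi}
\end{equation}
and its normalized integral
\begin{equation}
S_{\eta,r}=\int_{\mathcal A}du\,\phi_{\eta,r}\Big/
\int_{\mathcal A}du\,|D|^{2\eta}\;.
\label{S}
\end{equation}
A reflection in a wall replaces $(u_i,u_j)$ by $(u_j+2\pi m,u_i-2\pi m)$ with
integer $m$, and leaves $\phi_{\eta,r}$ unchanged. So {\it all alcoves give
the same integral}. Furthermore, the map $u\to(u_2,\ldots,u_n,u_1+2\pi)$ takes
$\mathcal A$ onto itself and multiplies $\phi_{\eta,r}$ by $e^{-2\pi ir}$.
Therefore
\begin{equation}
S_{\eta,r}=0\qquad\mbox{unless $r$ is an integer.}
\label{sel}
\end{equation}
For integer $r$, $S_{\eta,r}$ is the average of a polynomial in $e^{\pm iu_i}$
over Dyson's circular ensemble. Between the vacua it equals unity.

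Consider first two impurities at opposite points of the ring,
$w(x)=2\pi[w_1\delta(x)+w_2\delta(x-\pi)]$. A single impurity is the case
$w_2=0$. At $x=0$ and $x=\pi$ the vertex contains only the standing waves
$a_k=(b_k+b_{-k})/\sqrt2$. Let $m$ of the slips occur at $x=\pi$, and put
$u=x+t$. Then $x-t=2x-u$ and $|D(x-t)|=|D(u)|$, so that
\begin{equation}
f=e^{i\pi sm}\,\phi_{g,s}(u)\;.
\end{equation}
The point $2x-u$ is the mirror image of $u$ with respect to $x$, and the
system of walls is symmetric about $x$. The walls that pass through $x$ belong
to pairs of slips at the same impurity, and there are $\binom n2-m(n-m)$ of
them. If $\ell(u)$ is the number of the remaining walls between $x$ and $u$,
then
\begin{equation}
d(x+t,x-t)=2\ell(u)+\binom n2-m(n-m)\;.
\end{equation}
This number is constant in each alcove, and it remains to sum $q^{2\ell}$ over
the alcoves.

The walls through $x$ divide $\mathcal E$ into $m!\,(n-m)!$ cones. They are
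mapped onto each other by permutations of the slips at the same impurity, so
each cone gives the same sum, $\Sigma$. To find it, choose in (\ref{Bott}) an
alcove $\mathcal A_0$ that touches $x$. Then $d(\mathcal A_0,\mathcal A')$ is
$\ell$ plus the number of inversions of the permutation that labels the cone
of $\mathcal A'$. With the weight $q^2$ per inversion, the permutations of $m$
objects sum to $[m]!=\prod_{k=1}^m(1-q^{2k})/(1-q^2)$. Thus
$P_n(q^2)=[m]!\,[n-m]!\,\Sigma$, or
\begin{equation}
\Sigma=\frac{[n]!}{[m]!\,[n-m]!}\,\prod_{k=1}^{n-1}\frac1{1-q^{2k}}\;.
\end{equation}
In (\ref{unfold}) the number of cones, times the $\binom nm$ ways to assign
the slips to the impurities, cancels $1/n!$. The sum over $m$ is done by the
$q$-binomial theorem,
\begin{equation}
\sum_{m=0}^n\frac{[n]!\;q^{-m(n-m)}}{[m]!\,[n-m]!}\,y_1^{n-m}y_2^m
=\prod_{j=1}^n\left(y_1+q^{n+1-2j}y_2\right)\;.
\end{equation}
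Finally, at the physical value of $q$ one has
$(-i)^{n-1}q^{\binom n2}\prod_k(1-q^{2k})^{-1}=\prod_k(2\sin\pi kg)^{-1}$.
Using (\ref{Dyson}) and (\ref{sel}), we find that $T_{\beta\alpha}$ vanishes
for non-integer $s$, while for integer $s$
\begin{equation}
T_{\beta\alpha}=\frac{\pi^{n-1}Z_n(g)}{(n-1)!\,\prod_{k=1}^{n-1}\sin\pi kg}\;
S_{g,s}\;\prod_{j=1}^n\left[w_1+(-1)^se^{i\pi g(n+1-2j)}w_2\right]\;.
\label{Timp}
\end{equation}

We turn to the commensurate ring, $w(x)=w$, and put $h=g/2$. Let $\alpha$ and
$\beta$ have definite occupation numbers of the modes $b_k$. Integration over
the common shift of the $x_i$ requires their momenta to be equal. The right-
and left-moving phonons then receive the energy $ns/2$ each. In the variables
$u=t+x$ and $\bar u=t-x$ the function $f$ factorizes,
\begin{equation}
f=\phi^+_{h,s/2}(u)\;\phi^-_{h,s/2}(\bar u)\;,
\end{equation}
where the superscripts refer to $a_k=b_{\pm k}$. The remaining measure is
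$(2\pi)^{1-n}dx\,dt=(4\pi)^{1-n}du\,d\bar u$. Periodicity in $x_i$ identifies
$(u_i,\bar u_i)$ with $(u_i+2\pi,\bar u_i-2\pi)$. We may therefore confine $u$
to one cell of $(n-1)!$ alcoves and let $\bar u$ run over all of $\mathcal E$.

The exponent $d(u,-\bar u)$ depends only on the two alcoves involved, and all
pairs of alcoves give the same integral of $f$. The sum over the alcove of
$-\bar u$ is exactly (\ref{Bott}), so that
\begin{equation}
T_{\beta\alpha}=\frac{(-i)^{n-1}w^n}{n!\,(4\pi)^{n-1}}\,(n-1)!\,P_n(q)
\left[\frac{(2\pi)^{n-1}Z_n(h)}{(n-1)!}\right]^2S^+_{h,s/2}\,S^-_{h,s/2}\;.
\end{equation}
Setting $q=e^{2\pi ih}$ we get
\begin{equation}
T_{\beta\alpha}=\frac{(\pi/2)^{n-1}\,w^n}{n\,[(n-1)!]^2}\;
\frac{\sin\pi nh}{\sin^n\pi h}\;Z_n^2(h)\;S^+_{h,s/2}\,S^-_{h,s/2}
\label{Tcom}
\end{equation}
for even integer $s$, and zero otherwise. Equations (\ref{Timp}) and
(\ref{Tcom}) are our main result.

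These expressions have close relatives in conformal field theory. The operator
in (\ref{S}) is the multiple screening charge, for which the condition
(\ref{sel}) and the passage between ordered and circular contours are familiar
\cite{TK,Felder}. The divergent instanton integrals are formally of the
Selberg and Dotsenko--Fateev types \cite{FW,DF}. Their analytic continuations
occur as residues of the bulk and boundary Liouville two-point functions
\cite{ZZ,FZZ}, the Liouville coupling being $b^2=-g/2$ and $b^2=-g$,
respectively. We do not claim these integrals as new. What is shown above is
that the physical amplitudes of the ring, defined with a cutoff, are given by
(\ref{Timp}) and (\ref{Tcom}) for all phonon states.

\section{Analytical spectroscopy}
\label{sec:4}

We begin with the SC doublets and write
\begin{equation}
T_{00}=\frac{w^n}{g^{n-1}[(n-1)!]^2}\;R_n\;.
\label{Rdef}
\end{equation}
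The estimate of Ref.~\cite{KPPS} without virtual phonons is $R_n=1$. The
lowest splitting equals $2\omega_0|w|$, so it fixes all the others once $R_n$
is known. From (\ref{Timp}), (\ref{Tcom}), and
$\Gamma(1+y)\Gamma(1-y)=\pi y/\sin\pi y$ we have
\begin{align}
R_n^{\rm imp}&=\frac{\Gamma(1+n/K)}{\Gamma^n(1+1/K)}
\prod_{k=1}^{n-1}\frac{\pi k/K}{\sin(\pi k/K)}
&&\mbox{(single impurity)},\label{Rimp}\\
R_n^{\rm com}&=\frac{\Gamma(1+nh)}{\Gamma(1-nh)}
\left[\frac{\Gamma(1-h)}{\Gamma(1+h)}\right]^n,\quad h=\frac{p^2}{2K}
&&\mbox{(commensurate)}.\label{Rcom}
\end{align}
Both factors tend to unity as $g\to0$, and $R_2^{\rm imp}$ reproduces
(\ref{old}).

For high doublets the phonons change the answer qualitatively. It is known
that $\sum_{k<n}\ln|2\sin\pi kg|=o(n)$ for almost every $g$ \cite{Lub}.
Stirling's formula then gives, for almost every $g$ and $n\to\infty$,
\begin{equation}
|T_{00}|^{1/n}\simeq|w|\times
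\begin{cases}
\dfrac{2\pi g^g}{\Gamma(1+g)}\,(n/e)^{g-1}&\mbox{single impurity},\\[3mm]
\dfrac{\pi h^{2h}}{2|\sin\pi h|\,\Gamma^2(1+h)}\,(n/e)^{g-2}&\mbox{commensurate},
\end{cases}
\label{large}
\end{equation}
in place of $(|w|/g)(n/e)^{-2}$ for $R_n=1$. The estimate without phonons is
thus too small by a factor that grows faster than any exponential of $n$.
Recalling that $w\propto L^{1-g}$ and $w\propto L^{2-g}$ in the two cases, we
see that (\ref{large}) depends on $n$ and $L$ only through $n/L$, that is,
through the flow velocity. (This is a statement about the leading-order
amplitude, the limit of large $L$ being taken first.)

The factor (\ref{Rcom}) has a simple zero whenever $nh$ is an integer and $h$
is not. At such a zero the two levels really cross, provided no third level is
in resonance. Indeed, $w$ can be made real by a change of the phase of $U$.
The unitary map $J\to-J$, $b_k\to-b_k$ is then a symmetry of $H$. The members
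of the doublet have opposite parities, and their energy difference $2T_{00}$
changes sign, so small corrections can only displace the crossing. For odd
prime $n$ condition (\ref{nonres}) holds at all these zeros. For $n=2$ the
zeros lie at odd $g$, where (\ref{nonres}) fails only formally, since phonon
states of zero momentum have even energy (see also the direct sum (\ref{rho1})
below, with $m=0$). In particular, at integer filling the first SC doublet
closes at
\begin{equation}
1/K=3,\,5,\,7,\ldots
\label{magic}
\end{equation}

Next consider the crossings of an SC level with phonon levels. As the flux is
varied, the state $|J,0\rangle$ meets the multiplet of the sector $J+n$ with
phonon energy $N$, for each $N=1,2,\ldots$ By (\ref{sel}), a coupling of order
$w^n$ requires that
\begin{equation}
\mbox{$n$ divides $N$ (single impurity)},\qquad
\mbox{$2n$ divides $N$ (commensurate)}.
\label{rule}
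\end{equation}
For an impurity the simplest case, $n=2$ and $N=1$, can be verified directly.
The phonon is emitted at either the second or the first slip. Summing over the
virtual phonons, we get for the two paths the beta functions $B(-z_1,2g+1)$
and $B(1-z_1,2g+1)$, up to a common factor. Their ratio is $-1$ at
$z_1=g+1/2$.

When (\ref{rule}) is satisfied, the SC level couples to one combination of the
states in the multiplet, which is given by (\ref{S}) with $\alpha=0$. This
combination is never zero. To see this, regard it as a polynomial in the
$a_k^\dagger$ and substitute $a_k^\dagger\to-r/\sqrt{2\eta k}$. The quantity
being averaged becomes $\prod_i(e^{-iu_i}-1)^r$, and its average is
$(-1)^{nr}$ by rotational invariance. The polynomial is in fact the Jack
polynomial of the rectangular partition $(r^n)$ \cite{MY}. If corrections of
lower order resolve the multiplet into sublevels $\beta$, each of them has an
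avoided crossing of width $2\omega_0|T_{\beta0}|$.

Now we come to disorder. Let $w(x)=\sum_mw_me^{imx}$ be arbitrary, so that
$\Delta_{AB}=2\omega_0|w_0|$. (In this part the subscript of $w$ labels the
harmonic.) For $n=2$ we expand the left-hand side of (\ref{contr}) using
$(1-y)^g=\sum_Mc_My^M$, where $c_M=(-g)_M/M!$ and $(y)_M$ is the rising
factorial. This gives
\begin{equation}
T_{00}=\frac1g\sum_{m=-\infty}^\infty\rho_m\,w_mw_{-m}\;,\qquad
\rho_m=g\sum_{M=0}^\infty\frac{c_M\,c_{M+|m|}}{g-|m|-2M}\;.
\label{rho1}
\end{equation}
For $m\ge0$ the last expression equals $g\,c_m/(g-m)$ times the series
${}_3F_2(A,B,C;1+A-B,1+A-C;1)$ with $A=m-g$, $B=-g$, and $C=A/2$. By Dixon's
theorem \cite{AAR} this series is
\[
\frac{\Gamma(1+A/2)\,\Gamma(1+A/2-B-C)\,\Gamma(1+A-B)\,\Gamma(1+A-C)}
{\Gamma(1+A)\,\Gamma(1+A-B-C)\,\Gamma(1+A/2-B)\,\Gamma(1+A/2-C)}\;,
\]
provided that $1+A/2-B-C>0$. In our case this combination is $1+g$, and we
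obtain
\begin{equation}
\rho_m=\frac{g^2}4\,\frac{\Gamma(1+g)}{\Gamma(1-g)}
\left[\frac{\Gamma\big((|m|-g)/2\big)}{\Gamma\big(1+(|m|+g)/2\big)}\right]^2\;.
\label{rho}
\end{equation}
Equations (\ref{rho1}) and (\ref{rho}) give $\Delta_1$ in any sample. The
coefficients decay as $|m|^{-2-2g}$, so only a few harmonics matter.

This calculation does not use section \ref{sec:3}, and so provides a test of
it. First, $\rho_0=R_2^{\rm com}$, as it should be. Second, (\ref{Timp})
requires $\sum_m\rho_m=R_2^{\rm imp}$ and
$\sum_m(-1)^m\rho_m=R_2^{\rm imp}\cos\pi g$. At $g=3/2$ the right-hand sides
are $-16$ and $0$, while
$\rho_0,\ldots,\rho_3\approx-5.836,\,-3.948,\,-1.072,\,-0.049$. The terms with
$|m|\le3$ already give $-15.97$ and $0.01$.

For short-range disorder without anomalously weak links, the $w_m$ are
independent complex Gaussian variables with uniform phases and
$\overline{|w_m|^2}=\sigma^2\propto L^{3-2/K}$. A unitary change of variables
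writes $2w_mw_{-m}$ as the sum of the squares of $(w_m+w_{-m})/\sqrt2$ and
$i(w_m-w_{-m})/\sqrt2$. With $E_1=\omega_0/K$ the energy of the first SC
level, we thus have
\begin{equation}
2E_1\Delta_1\big/\,\overline{\Delta_{AB}^2}=|X|\;,\qquad
X=\sum_m\rho_m\zeta_m^2\;,
\end{equation}
where the $\zeta_m$ are independent complex Gaussians of unit variance. The
phase of $X$ is uniform, and the average of $\exp(ik\,{\rm Re}\,\zeta_m^2)$ is
$(1+k^2)^{-1/2}$. The probability density of $y=|X|$ is therefore
\begin{equation}
\mathcal P(y)=y\int_0^\infty dk\,k\,J_0(ky)
\prod_{m=-\infty}^\infty\left(1+k^2\rho_m^2\right)^{-1/2}\;,\qquad
\overline{y^2}=2\sum_m\rho_m^2\;,
\label{dist}
\end{equation}
where $J_0$ is the Bessel function. It depends on $K$ alone. As the critical
value $K=2/3$ is approached, $\overline{y^2}$ tends to about $135$.

The ratio measured in a single sample is
$R=2E_1\Delta_1/\Delta_{AB}^2=|\rho_0+Y/\zeta_0^2|$, where
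$Y=\sum_{m\ne0}\rho_m\zeta_m^2$. Since $|\zeta_0|^2$ is distributed
exponentially, the probability that $R$ exceeds a large value $R_*$ is
asymptotically $\overline{|Y|}/R_*$. So $R$ has a universal distribution but
no finite mean. This settles the second difficulty noted in Ref.~\cite{KPPS}.

For $n\ge3$ we have no closed form for the distribution, but two exact
statements follow from (\ref{compact}). Write
$T_{00}=\int F(x)\prod_iw(x_i)\,dx_i/2\pi$ with a symmetric kernel $F$. This
kernel is continuous, and $F(0)\ne0$ by (\ref{Rimp}). Hence
$\overline{|T_{00}|^2}=n!\,\sigma^{2n}\int|F|^2\prod_idx_i/2\pi$ is finite and
positive, and $T_{00}/\sigma^n$ has a nontrivial distribution that depends
only on $n$ and $K$. Next, $T_{00}$ contains no complex conjugates of the
$w_m$. Averaging over all harmonics with $m\ne0$ therefore leaves only the
term $w_0^n$. The mean amplitude of disordered rings with a given $w_0$ is
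thus exactly the commensurate one, Eqs.~(\ref{Rdef}) and (\ref{Rcom}) with
$w=w_0$ and $p=1$.

Finally, we apply the theory to one of the lattice models studied in
Ref.~\cite{KPPS}, hard-core bosons on $N_a$ sites at half filling:
\begin{equation}
H=\sum_{i=1}^{N_a}\left[-\psi_i^\dagger\psi_{i+1}-\psi_{i+1}^\dagger\psi_i
+V\hat n_i\hat n_{i+1}\right]\;,\qquad V=-2\cos(\pi/h)\;,\quad h>1\;.
\end{equation}
This is the XXZ chain. Here $p=2$, $K=2/h$, $c=h\sin(\pi/h)/(h-1)$, and the
doublet $\pm I$ has $n=I$. The umklapp coupling $\lambda$ was found by
Lukyanov, Eqs.~(2.23) and (2.24) of Ref.~\cite{Luk}. In our normalization
$w=(\lambda/2)(2\pi/N_a)^{2h-2}$, that is,
\begin{equation}
w=\frac{2\,\Gamma(h)}{\Gamma(1-h)}\left(\frac\xi{N_a}\right)^{2h-2},\qquad
\xi=\sqrt\pi\;\frac{\Gamma\big(1+\frac1{2h-2}\big)}{\Gamma\big(1+\frac h{2h-2}\big)}\;.
\end{equation}
On substitution into (\ref{Rdef}) and (\ref{Rcom}) all factors $\Gamma(1-h)$
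cancel. For $N_a\to\infty$ at non-resonant $h$ we find
\begin{equation}
\Delta_I\simeq\frac{8\pi c}{N_a}\,\frac{h^{1-2I}}{[(I-1)!]^2}
\left|\frac{\Gamma(1+Ih)}{\Gamma(1-Ih)}\right|
\left(\frac\xi{N_a}\right)^{2I(h-1)}\;.
\label{XXZ}
\end{equation}

This formula makes a surprising prediction at small $V$. There
$h\approx2-2V/\pi$, $c\to2$, $\xi\to\pi/2$, and
$1/|\Gamma(1-Ih)|\approx I\,(2I-1)!\,|h-2|$, so that
\begin{equation}
\Delta_I\simeq\frac{32|V|}{N_a}\,I^2\,[(2I-1)!!]^2
\left(\frac\pi{2N_a}\right)^{2I}\;.
\label{weak}
\end{equation}
The splitting is linear in $V$, although it takes $I$ umklapp events to
reverse the current. Let us derive (\ref{weak}) directly, without using the
effective Hamiltonian.

At $V=0$ the model describes free fermions with the spectrum $-2\cos k$. The
allowed momenta near the Fermi points are $\pm\pi/2\pm\kappa_j$, where
$\kappa_j=(2j-1)\pi/N_a$. A pair $(k,\pi-k)$ has zero energy. In the state $I$
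the pairs $\pi/2\pm\kappa_j$ with $j\le I$ are filled, the pairs
$-\pi/2\pm\kappa_j$ with $j\le I$ are empty, and all other pairs hold one
particle. In the state $-I$ the filled and empty pairs are interchanged.

To first order in $V$ we must diagonalize the interaction within the
degenerate level. Two particles can scatter nontrivially with conservation of
energy only if their total momentum is $\pi$. So the only off-diagonal process
moves a filled pair to an empty one, and its amplitude is
$(4V/N_a)\sin\kappa_j\sin\kappa_{j'}$. The diagonal energy is
$-(V/N_a)(\sum_kn_k\sin k)^2$ plus a constant, $n_k$ being the occupation
numbers. For large $N_a$, after $l$ pairs have been moved across, it differs
from its initial value by $16V\,l(I-l)/N_a$.

The off-diagonal elements are smaller than these differences by $N_a^{-2}$, so
we may treat them in the $I$-th order of perturbation theory. There are
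$(I!)^2$ orders in which the pairs can be removed and added, and they all
contribute equally. This gives
\begin{equation}
\Delta_I\simeq2\,(I!)^2\,
\frac{(4|V|/N_a)^I\prod_{j=1}^I\kappa_j^2}{(16|V|/N_a)^{I-1}\,[(I-1)!]^2}\;,
\end{equation}
which coincides with (\ref{weak}) for every $I$, including the numerical
factor. The limits $V\to0$ and $N_a\to\infty$ were taken here in the opposite
order, so the agreement is a test of (\ref{XXZ}) rather than a second proof.
The estimate $R_n=1$ fails this test, since it gives $\Delta_I\propto V^I$.

\section{Possible realizations}
\label{sec:5}

The clearest signature is offered by a ring with two identical weak barriers
at opposite points, such as an atomic SQUID or a Josephson chain with two
weakened junctions. The two vertices then differ by the Aharonov--Casher
phase, $w_2=w_1e^{-2\pi iQ}$, where $Q$ is the mean number of bosons in one
arm and can be tuned by a gate. It is well known that a single slip is
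suppressed at half-integer $Q$ \cite{FA,MLG}, and this interference has been
observed \cite{Pop}. Without virtual phonons the $n$-th doublet would have a
zero of order $n$ at the same point. Equation (\ref{Timp}) gives instead
\begin{equation}
\Delta_{n/2}(Q)=\Delta_{n/2}^{(1)}\prod_{j=1}^n
\left|2\cos\pi\Big(Q-\frac{n+1-2j}{2K}\Big)\right|\;,
\label{AC}
\end{equation}
where $\Delta^{(1)}_{n/2}$ is the splitting with only one barrier. There are
$n$ separate zeros, spaced by $1/K$ modulo one. Their positions do not depend
on the barrier height or on $L$, so they measure $1/K$ (up to its sign and an
integer) without any calibration of the slip amplitude. The effect appears
already for the first SC level, $n=2$.

The derivation needs only a small vertex at the scale $L$, and not a
superfluid phase. It therefore covers the fractional quantum Hall annulus
proposed in Ref.~\cite{KPPS}, where $1/K$ is the filling factor, provided the
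two edges have the same round-trip time. At $1/K=1/3$ the doublets with
$n\le3$ are non-resonant, with $R_2^{\rm imp}\approx1.37$ and
$R_3^{\rm imp}\approx4.11$. For two opposite constrictions and $n=3$ the
product in (\ref{Timp}) collapses to $w_1^3+w_2^3$. All processes in which the
three quasiparticles use different constrictions cancel, and the interference
is that of one electron. This is a coherent counterpart of the statistical
phase shifts known for the anyonic Mach--Zehnder interferometer \cite{LFG}.

In a clean ring lattice at integer filling, Eq.~(\ref{magic}) predicts that
the oscillations between $I=1$ and $I=-1$ stop at a sequence of interaction
strengths inside the superfluid phase. This does not rely on integrability,
and it could be tested by exact diagonalization of the boson Hubbard model.

In all these settings the ring must be long enough for the resonances
(\ref{nonres}) to be narrow, and for the relevant phonon levels to be nearly
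equidistant. The interior of the resonances, where three or more winding
sectors mix, is not covered by our formulas.

\end{document}
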